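\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\id}{\operatorname{id}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\CC{{\mathbb C}}
\def\KK{{\mathbb K}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\vep{\varepsilon}

\title[Absolute continuity and rigidity in higher dimensions]
{Absolute continuity and rigidity\\ near geodesic flows in higher dimensions}
\author{Claude}
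\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a negatively curved surface, a volume preserving perturbation of the time-one map
of the geodesic flow embeds in a smooth flow whenever its center foliation is
absolutely continuous. This is a theorem of Avila, Viana and Wilkinson. We prove that
it fails on every closed hyperbolic manifold of dimension at least $3$. On the other
hand, on sufficiently pinched manifolds of odd dimension other than $7$, it holds for
all $C^\infty$ small perturbations as soon as the curvature is not constant.

The proof expands the holonomies of the strong foliations to first order, modulo
polynomials. If the strong bundles are not smooth, these expansions recover the
differentiable structure of the leaves from topological data. In dimension $3$ one
case is excluded by J\"orgens' theorem on the Monge--Amp\`ere equation.
\end{abstract}

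\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a closed connected Riemannian manifold of dimension $n$ with negative
curvature. Let $\varphi_t$ be the geodesic flow on $M=T^1X$ and $\vol$ be the
Liouville measure. Every diffeomorphism $f$ that is $C^1$ close to $\varphi_1$ has an
invariant \emph{center foliation} $\cW^c$, the continuation of the foliation by orbits.
It is \emph{absolutely continuous} if its holonomy maps between smooth cross-sections
send sets of zero volume to sets of zero volume.

Center foliations often lack this property, as was shown by Shub,
Wilkinson~\cite{SW} and Ruelle, Wilkinson~\cite{RW}. When $X$ is a surface, Avila,
Viana, Wilkinson~\cite{AVW} proved that it is a rigid condition: \emph{if $f$ preserves
volume and $\cW^c$ is absolutely continuous then $f$ is the time-one map of a smooth
volume preserving flow.} Their argument first produces a continuous flow. It then uses
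the fact that a homeomorphism between curves that preserves a smooth measure is smooth.
This last step has no analogue for $n\ge3$.

Here we ask whether the rigidity statement itself holds for $n\ge 3$. The answer
depends on the metric. All metrics and diffeomorphisms are of class $C^\infty$.

\begin{main}\label{t.rigid}
There is a universal constant $\kappa>1$ with the following property. Let $n\ge3$ be
odd, $n\neq7$, and let the sectional curvatures of $X$ lie in $[-\kappa c,-c]$ for some
$c>0$. Suppose the curvature is not constant. Then $\varphi_1$ has a $C^\infty$
neighborhood in which every volume preserving diffeomorphism with absolutely continuous
center foliation is the time-one map of a volume preserving $C^\infty$ flow.
\end{main}

Constant curvature is a true exception, in every dimension:

\begin{main}\label{t.flexible}
Let $X$ have constant negative curvature and dimension $n\ge3$. There is a smooth
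family of volume preserving diffeomorphisms $f_\tau$, with $f_0=\varphi_1$, such that for
every small $\tau\neq0$
\begin{itemize}
\item the center foliation of $f_\tau$ is absolutely continuous;
\item $f_\tau$ is not the time-one map of any $C^1$ flow.
\end{itemize}
\end{main}

So, among sufficiently pinched $3$-manifolds, for instance, rigidity holds for smooth
small perturbations precisely when the metric is not hyperbolic. We do not know whether
the restrictions on pinching and dimension in Theorem~\ref{t.rigid} are necessary, nor
whether its neighborhood may be taken $C^1$ open.

Theorem~\ref{t.rigid} is deduced from a result on a whole $C^1$ neighborhood, which is
stated in Section~\ref{s.statement} and proved in Sections~\ref{s.flow}
to~\ref{s.second}. Theorem~\ref{t.flexible} is proved in Section~\ref{s.constant},
which does not depend on those sections.

\section{Statement of results}\label{s.statement}

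\subsection{Basic concepts}\label{ss.basic}

We fix a small universal number $\eta>0$ (see Section~\ref{ss.charts}) and take
$\kappa=(1+\eta/2)^2$. We call $X$ \emph{pinched} if its curvatures lie in some interval
$[-\kappa c,-c]$. There is a $C^1$ neighborhood $\cU$ of $\varphi_1$ among volume
preserving diffeomorphisms such that every $f\in\cU$ has the following properties.

\begin{itemize}
\item[(a)] It is partially hyperbolic, with splitting $E^s\oplus E^c\oplus E^u$ close to
that of $\varphi_1$, and has invariant foliations $\cW^s$, $\cW^u$, $\cW^c$, $\cW^{cs}$,
$\cW^{cu}$. A homeomorphism close to the identity maps the last three to the orbit
foliation and the weak foliations of the flow. In particular, all leaves of $\cW^{cs}$
and $\cW^{cu}$ are dense. Every point is moved forward along its center leaf by a length
close to $1$. See \cite{HPS}.

\item[(b)] It is \emph{accessible}: any two points are joined by an \emph{$su$-path},
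that is, a path made of arcs in leaves of $\cW^s$ and $\cW^u$ \cite{KK}. The number and
the lengths of the arcs may be taken bounded (\cite{ASV}, \cite[Section~5.2]{VY}).

\item[(c)] If $X$ is pinched, there are $0<a<b\le(1+\eta)a$ and $K>0$, independent of
$f$, such that
\begin{equation}\label{eq.rates}
K^{-1}e^{aj}|v|\le |Df^{j}v|\le Ke^{bj}|v|\quad\text{for } v\in E^u,\ j\ge0,
\end{equation}
and the same holds for $Df^{-j}$ on $E^s$.
\end{itemize}

Volume has \emph{Lebesgue disintegration} along $\cW^c$ if its conditional measures on
almost all center leaves are equivalent to arc length. This is implied by absolute
continuity \cite[Section~3]{AVW}.

A family of maps or of leaves is \emph{uniformly smooth} if the derivatives of each order
are bounded over the whole family. We use three classical facts.
\begin{itemize}
\item (Journ\'e~\cite{Jou}) A function that is uniformly smooth along two transverse
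continuous foliations with uniformly smooth leaves is smooth, with uniform bounds.
\item (Montgomery, Zippin~\cite[Chapter~V]{MZ}) A continuous flow whose time-$t$ maps are
smooth is a smooth flow.
\item (Interpolation) On a ball, $\|g\|_{C^j}\le K\|g\|_{C^0}^{1-j/k}\|g\|_{C^k}^{j/k}$
for $j\le k$.
\end{itemize}

\subsection{Smooth flow or smooth bundle}

Our main technical result is the following.

\begin{main}\label{t.alternative}
Let $X$ be pinched, of odd dimension $n\ge3$, $n\neq7$. Let $f\in\cU$ be such that volume
has Lebesgue disintegration along $\cW^c$. Then at least one of the following holds:
\begin{itemize}
\item[(1)] $f$ is the time-one map of a volume preserving $C^\infty$ flow;
\item[(2)] one of the bundles $E^s$, $E^u$ of $f$ is of class $C^\infty$.
\end{itemize}
\end{main}

The examples of Theorem~\ref{t.flexible} satisfy (2) but not (1). The hypothesis on the
dimension enters through the next lemma, and through a separate argument for $n=3$.

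\begin{lemma}\label{l.topology}
Let $n\ge3$ be odd and $f\in\cU$.
\begin{enumerate}
\item The bundles $E^s$ and $E^u$ have no proper non-zero continuous subbundle.
\item If $n\notin\{3,7\}$, there is no continuous map $g:E^s\to E^s$, sending each fiber
to itself, such that $g(s)\notin\RR s$ for every $s\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both bundles are isomorphic to the vertical bundle of $T^1X$. So their restrictions to
a fiber $S^{n-1}$ are isomorphic to $TS^{n-1}$. A splitting would write the Euler class,
which is non-zero, as a product of classes of intermediate degree. This proves (1). A
map as in (2) assigns to each orthonormal pair in $\RR^n$, continuously, a unit vector
orthogonal to both. Such a cross product exists only for $n=3$ and $n=7$; see
\cite{Mas}.
\end{proof}

\subsection{Related work}

In higher dimensions, a smooth center flow has been obtained under additional
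hypotheses. Butler, Xu~\cite{BX} assume that $f$ is uniformly quasiconformal along the
strong bundles. Damjanovi\'c, Wilkinson, Xu~\cite{DWX} assume that the centralizer of $f$
is not virtually trivial. When $M$ has dimension $3$, Leguil, Xu, Zhang~\cite{LXZ} derive
rigidity from Lipschitz continuity of $E^s\oplus E^u$.

Several ideas below come from earlier work. The construction of the center flow follows
\cite{AVW}. Proving that a conjugacy is smooth by finding enough regular functions that it
preserves is the method of matching functions of Gogolev, Rodriguez Hertz~\cite{GRH}.
The study of one strong bundle along the other, modulo polynomials, comes from the
templates of Tsujii, Zhang~\cite{TZ}; see also Eskin, Potrie, Zhang~\cite{EPZ}. The
topology of even-dimensional spheres was used in a similar way by Brin,
Gromov~\cite{BG}. Theorem~\ref{t.flexible} is in the spirit of de la Llave's non-smooth
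conjugacies between Anosov maps~\cite{dlL}.

\section{The center flow}\label{s.flow}

From here to the end of Section~\ref{ss.secondproof}, we take $X$ and $f$ as in
Theorem~\ref{t.alternative}. The hypotheses are symmetric under time reversal. So every
statement has a dual one, with stable and unstable exchanged.

\begin{proposition}\label{p.flow}
There is a continuous flow $\psi_t$ along the center leaves, generated by a continuous
non-vanishing vector field, such that $\psi_1=f$ and every $\psi_t$ preserves $\vol$,
$\cW^s$ and $\cW^u$. The curves $t\mapsto\psi_t(x)$ and the leaves of $\cW^{cs}$ and
$\cW^{cu}$ are uniformly smooth. The invariant bundles are $\theta$-H\"older, with
$\theta=1-\eta$.
\end{proposition}

\begin{proposition}\label{p.minimal}
An upper semi-continuous function $M\to\ZZ$ that is $f$-invariant and constant on stable
leaves is constant.
\end{proposition}

These two statements are proved in Sections~\ref{ss.construction} and~\ref{ss.minimal}.

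\subsection{Construction of the flow}\label{ss.construction}

Since $f$ fixes the center leaves, the conditional measures of volume on these leaves,
which are defined up to scaling, are $f$-invariant \cite[Section~3]{AVW}. Normalize them
so that the center segment $[x,f(x))$ has mass $1$. Let $\rho$ be their density with
respect to arc length. Then
$$
\log|Df\mid E^c|=\log\rho-\log\rho\circ f\quad\text{almost everywhere.}
$$
For an accessible, volume preserving $C^2$ diffeomorphism with one-dimensional center, a
measurable solution of a cohomological equation with H\"older data coincides almost
everywhere with a continuous one \cite[Theorem~A]{Wi}. So we may take $\rho$ continuous
and positive.

Let $Y$ be the positively oriented center vector field of length $1/\rho$, and $\psi_t$ be
its flow along the center leaves. This flow preserves the conditional measures, and so it
preserves $\vol$. The normalization gives $\psi_1=f$ almost everywhere, hence everywhere.

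Let $y\in\cW^s(x)$ be close to $x$. Then $\psi_t(y)\in\cW^s(\psi_{t'}(x))$ for some $t'$
close to $t$. The forward orbit of $\psi_t(y)$ is asymptotic to those of both
$\psi_t(x)$ and $\psi_{t'}(x)$, and so $t'=t$. Thus $\psi_t$ preserves $\cW^s$. Dually,
it preserves $\cW^u$.

As $Y$ is invariant, the norms $|Df^j\mid E^c|$, $j\in\ZZ$ are bounded. So $f$ is
$r$-bunched for every $r$. It follows that the leaves of $\cW^c$, $\cW^{cs}$, $\cW^{cu}$
are uniformly smooth, and so are the local stable and unstable holonomies between center
leaves. It also follows that the invariant bundles are H\"older with any exponent less
than $a/b$. See \cite{HPS,PSW,Wi}. Note that $\theta<a/b$.

Holonomies along $su$-paths commute with the flow. Fix $x_0\in M$. The holonomy along an
$su$-path from $x_0$ to $\psi_t(x_0)$ coincides with $\psi_t$ on $\cW^c(x_0)$. So each
$\psi_t$ is smooth on this leaf and, by Montgomery--Zippin, $t\mapsto\psi_t(x_0)$ is
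smooth. Every orbit is the image of this one under the holonomy of a bounded $su$-path.
This proves Proposition~\ref{p.flow}.

\subsection{Minimality}\label{ss.minimal}

The maximum of the function in Proposition~\ref{p.minimal} is attained on a compact,
$f$-invariant union of stable leaves. Let $A$ be minimal among the non-empty sets of this
kind. It suffices to show that $A=M$.

The sets $\psi_t(A)$ are also minimal, so any two are equal or disjoint. Their union over
$t\in[0,1]$ is compact and consists of center stable leaves. Hence it is $M$. The set
$\{t:\psi_t(A)=A\}$ is a closed subgroup of $\RR$ that contains $1$. If it is $\RR$, we
are done. Otherwise it equals $q^{-1}\ZZ$ for some $q\ge1$, and sending $\psi_t(A)$ to
$t$ defines a continuous, non-constant, $f$-invariant map $M\to\RR/q^{-1}\ZZ$. Such a
map is constant on stable and on unstable leaves. This contradicts accessibility.

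\subsection{Linear charts}\label{ss.charts}

We write $O^*(r^\gamma)$ for a quantity bounded by $Kr^{\gamma-C\eta}$ for all small
$r>0$. Here $C$ is an absolute constant. The constant $K$ may depend on $f$, on $\eta$ and
on the radius $R$ of the balls considered, but not on the points. Only finitely many such
estimates occur, and $\eta$ is chosen so that each loss $C\eta$ is less than $1/100$. By
interpolation with $k$ large, \emph{a uniformly smooth function that is $O^*(r^\gamma)$ in
the $C^0$ norm is also $O^*(r^\gamma)$ in the $C^2$ norm}.

Since $b<2a$, the strong foliations admit non-stationary linearizations \cite{Sa,KS}.
That is, for $*\in\{s,u\}$ there are diffeomorphisms $\Phi^*_x:E^*_x\to\cW^*(x)$,
depending continuously on $x$ in the $C^\infty$ topology on compact sets, such that
$$
\Phi_x^*(0)=x,\qquad D\Phi_x^*(0)=\id,\qquad f\circ\Phi^*_x=\Phi^*_{f(x)}\circ Df_x,
$$
and $(\Phi^*_y)^{-1}\circ\Phi^*_x$ is affine for $y\in\cW^*(x)$. Thus affine functions
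and polynomials on a strong leaf are well defined. Let $\cW^*_R(x)$ be the image under
$\Phi^*_x$ of the ball of radius $R$, and let
$$
\psi^*_{t,x}=(\Phi^*_{\psi_t(x)})^{-1}\circ\psi_t\circ\Phi^*_x .
$$
We call the flow \emph{$*$-linear} if all the maps $\psi^*_{t,x}$ are linear. It is
enough to check this for $t\in[0,1]$.

\begin{lemma}\label{l.charts}
The following hold, uniformly for $t$ in bounded intervals.
\begin{enumerate}
\item Each $\psi^s_{t,x}$ multiplies Lebesgue measure by a constant.
\item If $|u|\le r$ then $\psi^u_{t,x}(u)=O^*(r)$.
\item Suppose that for all $t$ and $x$ there is a linear map $B_{t,x}$ such that
$\psi^u_{t,x}(u)=B_{t,x}u+O^*(|u|^{8/7})$. Then the flow is $u$-linear.
\item If the flow is $s$-linear and $u$-linear then it is smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditional measure of volume on $\cW^s(x)$ has density proportional to
$\prod_{j\ge0}J^s(f^jy)/J^s(f^jx)$ at $y$, where $J^s$ is the stable Jacobian. This
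product is also the Jacobian of $(\Phi^s_x)^{-1}$ at $y$. So the conditional measure is
Lebesgue measure in the chart. Since $\psi_t$ preserves $\vol$ and $\cW^s$, claim (1)
holds for almost every $x$. By continuity, it holds for every $x$.

For (2) and (3) we use the identity
$\psi^u_{t,x}=Df^{-j}\circ\psi^u_{t,f^j(x)}\circ Df^j$, for $j\in\ZZ$. Taking $j>0$ with
$e^{bj}$ comparable to $1/r$ gives (2). In (3), use $-j$ with $j$ large. On any bounded
set, $\psi^u_{t,x}$ then differs from a linear map by
$O(e^{bj}e^{-aj(8/7-C\eta)})$, and this tends to zero.

In (4), each $\psi_t$ is uniformly smooth along $\cW^s$, $\cW^c$ and $\cW^u$. Apply
Journ\'e's lemma inside the center stable leaves and then in $M$. Conclude by
Montgomery--Zippin.
\end{proof}

\section{Expansion of the holonomies}\label{s.expansion}

In this section, leaves are taken in the unit tangent bundle of the universal cover of
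$X$. There, an unstable leaf meets a center stable leaf at most once, and $\cW^{cs}(x)$ is
the disjoint union of the leaves $\psi_t(\cW^s(x))$. Let $T_x:\cW^{cs}(x)\to\RR$ be the
function equal to $t$ on $\psi_t(\cW^s(x))$. By Journ\'e's lemma, the $T_x$ are uniformly
smooth.

Let $z=\Phi^u_x(u)$, where $|u|\le r$ and $r$ is small. Let $h_z$ be the unstable holonomy
from a bounded part of $\cW^{cs}(x)$ to $\cW^{cs}(z)$. It commutes with the flow. For
$y\in\cW^s_R(x)$ define the \emph{temporal distance}
$$
\Delta_{x,z}(y)=T_z(h_z(y)).
$$
Thus $h_z(y)=\psi_{\Delta}(q)$, where $\Delta=\Delta_{x,z}(y)$ and $q\in\cW^s(z)$. Note
that $\Delta_{x,z}(x)=0$ and
\begin{equation}\label{eq.invariance}
\Delta_{\psi_t(x),\psi_t(z)}\circ\psi_t=\Delta_{x,z}.
\end{equation}

For $y\in\cW^s(x)$ we also use the linear holonomy $H^s_{x,y}:E^u_x\to E^u_y$, given by
\begin{equation}\label{eq.H}
H^s_{x,y}=\lim_{j\to\infty}\,(Df^j\mid E^u_y)^{-1}\circ I_j\circ(Df^j\mid E^u_x).
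\end{equation}
Here $I_j$ is parallel transport from $f^j(x)$ to $f^j(y)$, followed by projection to
$E^u$. For $y\in\cW^s_R(x)$, consecutive terms differ by $O(e^{(b-a-a\theta)j})$. The
limit is invertible, is continuous in $(x,y)$, and commutes with $Df$. Dually, we have
$H^u_{x,z}:E^s_x\to E^s_z$ for $z\in\cW^u(x)$.

The main result of this section says that, modulo affine functions of $y$, the temporal
distance is differentiable with respect to $z$.

\begin{proposition}\label{p.time}
There are linear maps $\Lambda_x:E^u_x\to C(\cW^s(x))/\Aff$, depending continuously on
$x$, such that on every ball $\cW^s_R(x)$
$$
\Delta_{x,z}=\Lambda_xu+O^*(r^{6/5})\quad\text{modulo affine functions.}
$$
Moreover, $(\Lambda_{f(x)}Df\,u)\circ f=\Lambda_xu$, and $\Lambda_yH^s_{x,y}=\Lambda_x$
for $y\in\cW^s(x)$.
\end{proposition}

Continuity refers to uniform convergence on compact sets, in the charts $\Phi^s_x$. The
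proof takes the rest of the section.

\subsection{Small quadrilaterals}

\begin{lemma}\label{l.quadrilateral}
For $y\in\cW^s_R(x)$ we have $\Delta_{x,z}(y)=O^*(r)$, and $h_z(y)=\Phi^u_y(v)$ with
$v=H^s_{x,y}u+O^*(r^{3/2})$.
\end{lemma}

\begin{proof}
Take $j$ with $e^{-aj}$ comparable to $r^{1/2}$. Apply $f^j$ to the closed path with
vertices $x$, $y$, $h_z(y)$, $q$, $z$. The sides from $f^j(x)$ to $f^j(y)$ and to
$f^j(z)$ have length at most some $\delta=O^*(r^{1/2})$. By transversality, all five sides
have length $O(\delta)$.

In a chart at $f^j(x)$, each side differs by $O(\delta^{1+\theta})=O^*(r)$ from a vector
in the corresponding invariant subspace at $f^j(x)$. The five sides add up to zero. So
the center side is $O^*(r)$, which is the first claim. Also, the two unstable sides agree
up to $O^*(r)$:
$$
Df^jv=I_jDf^ju+O^*(r).
$$
Apply $Df^{-j}$, which contracts $E^u$ by $O(r^{1/2})$. The $j$-th term in
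\eqref{eq.H} differs from the limit by $O^*(r^{1/2})$. The second claim follows.
\end{proof}

\subsection{A first order formula}

Let $Q_x=\{\psi_t(y):|t|\le2,\ y\in\cW^s_2(x)\}$. Let $\pi_y:T_yM\to E^{cs}_y$ be the
orthogonal projection.

\begin{lemma}\label{l.firstorder}
Let $F_0$ and $F_1$ be uniformly smooth vector valued functions, defined on uniform
neighborhoods of $Q_x$ and $h_z(Q_x)$ inside their center stable leaves. Suppose
$F_1\circ h_z-F_0=O^*(r^{1/2})$ on $Q_x$. Then there is a uniformly smooth function $S$ on
$\cW^s_1(x)$ such that
$$
F_1(h_z(y))=S(y)+DF_0\big(\pi_yH^s_{x,y}u\big)+O^*(r^{3/2})
\quad\text{for } y\in\cW^s_1(x).
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{l.quadrilateral} and Lemma~\ref{l.charts}(2), the map $h_z$ moves the points
of $Q_x$ by $O^*(r)$. Let $N$ be the projection from $Q_x$ to $\cW^{cs}(z)$ along the
geodesics normal to $Q_x$. It is uniformly smooth, and it is $O^*(r)$-close to $h_z$. So
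$F_1\circ N-F_0$ is $O^*(r^{1/2})$ in the $C^0$ norm and, consequently, in the $C^1$ norm.

Let $v$ be as in Lemma~\ref{l.quadrilateral}. Then $h_z(y)=N(y')$, where $y'$ is the normal
projection of $h_z(y)$ to $Q_x$. In exponential coordinates of the leaf at $y$, we have
$y'=\pi_yv+O(|v|^2)$. Hence
$$
F_1(h_z(y))=(F_1\circ N)(y)+D(F_1\circ N)(\pi_yv)+O(r^2).
$$
Take $S=F_1\circ N$. In the middle term, replace $F_1\circ N$ by $F_0$ and $v$ by
$H^s_{x,y}u$. Each replacement costs $O^*(r^{3/2})$.
\end{proof}

\subsection{Rescaling}\label{ss.rescaling}

Now we prove Proposition~\ref{p.time}. By Lemma~\ref{l.quadrilateral}, we may apply
Lemma~\ref{l.firstorder} to $F_0=T_x$ and $F_1=T_z$. This gives
\begin{equation}\label{eq.time1}
\Delta_{x,z}(y)=S(y)+DT_x\big(\pi_yH^s_{x,y}u\big)+O^*(r^{3/2}).
\end{equation}
The other terms are $O^*(r)$. So $S$ is $O^*(r)$ in the $C^0$ norm, hence also in the
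$C^2$ norm.

Take $j$ with $e^{-aj}$ comparable to $r^{1/5}$, and apply \eqref{eq.time1} to $f^j(x)$ and
$f^j(z)$. There $r$ is replaced by $O^*(r^{4/5})$, so the error term becomes
$O^*(r^{6/5})$. The set $f^j(\cW^s_R(x))$ has diameter $O(r^{1/5})$. On this set, $S$
differs from an affine function by $O^*(r^{4/5}r^{2/5})$. The map $f^j$ is affine between
stable leaves and preserves the temporal distance. We conclude that there is a linear map
$\Lambda^r_x$, which depends on $r$ but not on $u$, such that
$$
\Delta_{x,z}=\Lambda^r_xu+O^*(r^{6/5})\quad\text{in } C(\cW^s_R(x))/\Aff,
\text{ for all } |u|\le r .
$$
Comparing $r$ with $r/2$ gives $\|\Lambda^r_x-\Lambda^{r/2}_x\|=O^*(r^{1/5})$. So the maps
$\Lambda_x^{r}$ converge to some $\Lambda_x$ that satisfies the stated estimate.

This estimate expresses $\Lambda_xu$ as a uniform limit of difference quotients. It follows
that the limits for different $R$ are compatible, that they are continuous in $x$, and that
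they commute with $f$. Finally, for $y\in\cW^s(x)$ the functions $\Delta_{y,h_z(y)}$ and
$\Delta_{x,z}$ differ by a constant. Together with Lemma~\ref{l.quadrilateral}, this gives
$\Lambda_yH^s_{x,y}=\Lambda_x$. The proof is complete.

\section{Linearity along one strong foliation}\label{s.first}

Here we prove the first half of Theorem~\ref{t.alternative}:

\begin{proposition}\label{p.first}
The flow $\psi_t$ is $s$-linear or $u$-linear.
\end{proposition}

\subsection{Systems of functions}\label{ss.systems}

A \emph{system} is a family $\cV$ of subspaces $\cV_x\subset C(\cW^s(x))/\RR$, of constant
finite dimension, such that
\begin{itemize}
\item $\cV_x$ depends continuously on $x$;
\item $\cV_x=\cV_y$ whenever $y\in\cW^s(x)$;
\item $\cV_x=\{g\circ f:g\in\cV_{f(x)}\}$.
\end{itemize}
In particular, a system is a vector bundle over $M$. A \emph{morphism} of systems is a
continuous bundle map that is constant along stable leaves and commutes with composition
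with $f$.

The affine functions form a system $\cL$, isomorphic as a bundle to the dual of $E^s$. If
$\cV$ is a system then so is $\psi_t^*\cV$, whose fiber at $x$ is
$\{g\circ\psi_t:g\in\cV_{\psi_t(x)}\}$. Write $\cL_t=\psi_t^*\cL$. The flow is $s$-linear if
and only if $\cL_t=\cL$ for every $t$. By Lemma~\ref{l.topology}(1), no $\cL_t$ has a proper
non-zero subsystem.

The dimensions of intersections and of kernels are upper semi-continuous. By
Proposition~\ref{p.minimal}, they are constant. So intersections and sums of systems are
systems, and so are kernels and images of morphisms.

By compactness, there is $R$ such that the elements of every $\cV_x$ are determined by their
restrictions to $\cW^s_R(x)$. By invariance under $f$, the same holds for $R=1$. We measure
distances by the oscillation on $\cW^s_1(x)$. Given two systems, the subtraction map
$\cV\oplus\cV'\to\cV+\cV'$ has constant rank. Hence there is $K$ such that
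\begin{equation}\label{eq.angle}
\operatorname{dist}(g,\cV_x\cap\cV'_x)\le
K\big(\operatorname{dist}(g,\cV_x)+\operatorname{dist}(g,\cV'_x)\big)
\end{equation}
for every $x$ and every continuous function $g$ on $\cW^s_1(x)$.

\subsection{Matching the temporal distances}

By Propositions~\ref{p.time} and~\ref{p.minimal}, the kernels of the $\Lambda_x$ form a
continuous subbundle of $E^u$. So either all the $\Lambda_x$ vanish or all of them are
injective. In both cases, let $\cV_x\subset C(\cW^s(x))/\RR$ be the preimage of
$\Lambda_x(E^u_x)$. This defines a system $\cV\supset\cL$.

Let $\cN=\bigcap_t\psi_t^*\cV$. This is the intersection of finitely many of its terms.
So it is a system, and it is invariant under the flow. Proposition~\ref{p.time}, together
with \eqref{eq.invariance} and Lemma~\ref{l.charts}(2), shows that $\Delta_{x,z}$ is
$O^*(r^{6/5})$-close to each $(\psi_t^*\cV)_x$. By \eqref{eq.angle},
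\begin{equation}\label{eq.N}
\operatorname{dist}(\Delta_{x,z},\cN_x)=O^*(r^{6/5}).
\end{equation}

Suppose first that $\Lambda=0$, so that $\cV=\cL$. If $\cN=\cL$ then the flow is $s$-linear.
Otherwise $\cN=0$, and \eqref{eq.N} gives $\Delta_{x,z}=O^*(r^{6/5})$. For $z'\in\cW^u(z)$ we
have
$$
\Delta_{x,z'}(y)=\Delta_{x,z}(y)+\Delta_{z,z'}(q),
$$
with $q$ as in Section~\ref{s.expansion}. So $z\mapsto\Delta_{x,z}(y)$ has zero derivative,
and the temporal distance vanishes for all $y$ and $z$ near $x$. Then $\cW^s$ and $\cW^u$
are jointly integrable, which contradicts accessibility.

Now suppose $\Lambda$ is injective. It identifies $\cV/\cL$ with $E^u$. By \eqref{eq.N} and
Proposition~\ref{p.time}, every small $u\in E^u_x$ is $O^*(|u|^{6/5})$-close to the image of
$\cN_x$ in this quotient. So $\cN\to E^u$ is onto.

If $\cN\cap\cL=0$ then this map is an isomorphism. Let $\Lambda'$ be its inverse. Then
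$\Delta_{x,z}=\Lambda'_xu+O^*(r^{6/5})$ modulo constants. Writing $u'=\psi^u_{t,x}(u)$, we get
from \eqref{eq.invariance} that
$$
(\Lambda'_{\psi_t(x)}u')\circ\psi_t=\Lambda'_xu+O^*(r^{6/5}).
$$
The left hand side is a linear isomorphism $E^u_{\psi_t(x)}\to\cN_x$, applied to $u'$. So
the flow is $u$-linear, by Lemma~\ref{l.charts}(3).

If $\cN\cap\cL\neq0$ then $\cL\subset\cN$, and so $\cV=\cN$ is invariant under the flow. In
this case Proposition~\ref{p.first} follows from

\begin{lemma}\label{l.pencil}
Suppose $\cL$ is contained in a system $\cV$ of twice its dimension that is invariant under
the flow. Then $\cL_t=\cL$ for every $t$.
\end{lemma}

\subsection{Pencils of affine structures}

We prove Lemma~\ref{l.pencil} by contradiction. If $t\mapsto\cL_t$ is not constant then, by
continuity, it takes at least three values. Distinct values intersect trivially. So $\cV$
is the direct sum of $\cL$ and a second value, and a third one is the graph of an isomorphism
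between them. Thus $\cV\cong\cL\oplus\cL$ as systems.

Every non-zero morphism from $\cL$ to itself is invertible on every fiber. So
$\KK=\End(\cL)$ is a finite-dimensional real division algebra. If $\KK\neq\RR$ then $E^s$
carries a complex structure. By Lemma~\ref{l.topology}(2) this forces $n=3$, and then
$\KK=\CC$ because the fibers have dimension $2$. So $\KK$ is $\RR$ or $\CC$, and $\End(\cV)$
is the algebra of $2\times2$ matrices over $\KK$. The images of its elements of rank one are
parametrized by $\PP^1(\KK)$.

The flow acts on $\End(\cV)$ by conjugation, as a continuous one-parameter group of
automorphisms. These fix the center, by continuity, and so they are inner. Hence
$t\mapsto\cL_t$ is an orbit of a one-parameter group of M\"obius transformations of
$\PP^1(\KK)$. This orbit is periodic, since $\cL_1=\cL$, and it is not constant. So it is all
of $\PP^1(\RR)$ if $\KK=\RR$, and it is a round circle if $\KK=\CC$.

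After changing the identification $\cV\cong\cL\oplus\cL$, we may suppose that the orbit is
$\PP^1(\RR)$ and that the first summand is the inclusion of $\cL$. Let $\iota:\cL\to\cV$ be
the second summand. Then, for every $(\alpha,\beta)\in\RR^2\setminus\{0\}$, the image of
$\alpha\id+\beta\iota$ is some $\cL_t$.

In the charts $\Phi^s_x$ we may write $\iota(\ell)=\ell\circ g_x$ for every linear form
$\ell$. Here $g_x:E^s_x\to E^s_x$ satisfies $g_x(0)=0$, and $g_x(s)$ is continuous in
$(x,s)$. The map $g_x$ is not linear, because $\iota(\cL)\cap\cL=0$. The components of
$\alpha\id+\beta g_x$ form a basis of $(\cL_t)_x$. So this map is the composition of
$\psi^s_{t,x}$ with a linear isomorphism. Using Lemma~\ref{l.charts}(1), we obtain:
\begin{itemize}
\item[($*$)] for every $(\alpha,\beta)\neq0$, the map $\alpha\id+\beta g_x$ is a homeomorphism
of $E^s_x$ that multiplies Lebesgue measure by a constant.
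\end{itemize}
In particular, $g_x(s)\notin\RR s$ for $s\neq0$. If $n\neq3$, this contradicts
Lemma~\ref{l.topology}(2).

Let $n=3$. Fix $x$, identify $E^s_x$ with $\RR^2$, and write $g=g_x$. By ($*$), there are
constants $c(\vep)$ such that
$$
\int\chi(s+\vep g(s))\,ds=c(\vep)\int\chi(s)\,ds
$$
for every smooth $\chi$ with compact support. The homeomorphisms $\id+\vep g$ converge to the
identity on compact sets. So, for small $\vep$, the integrands on the left are supported in a
fixed compact set. Differentiating at $\vep=0$, we find that the distributional divergence of
$g$ is constant. Subtracting a multiple of the identity from $g$ preserves ($*$). So we may
suppose that the divergence is zero. Then $g=J\nabla U$, where $J$ is the rotation by $\pi/2$
and $U:\RR^2\to\RR$ is of class $C^1$.

By ($*$), the vectors $s-s'$ and $g(s)-g(s')$ are linearly independent whenever $s\neq s'$.
This means that
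$$
\langle\nabla U(s)-\nabla U(s'),\,s-s'\rangle\neq0\quad\text{for } s\neq s'.
$$
The set of such pairs is connected, so the sign is constant. Replacing $U$ by $-U$ if
necessary, we get that $U$ is convex. By ($*$) again, $\nabla U$ multiplies area by a positive
constant. In other words, $U$ is an entire convex solution of $\det D^2U=\text{const}>0$, in the
sense of Alexandrov. By J\"orgens' theorem, every such solution is a quadratic polynomial
(\cite{Jor}; see \cite[Chapter~4]{Fi} for Alexandrov solutions). So $g$ is linear, a
contradiction. This proves Lemma~\ref{l.pencil} and Proposition~\ref{p.first}.

\section{Smoothness of the center flow}\label{s.second}

Theorem~\ref{t.alternative} follows from Proposition~\ref{p.first}, Lemma~\ref{l.charts}(4),
and the next statement together with its dual.

\begin{proposition}\label{p.second}
If the flow $\psi_t$ is $s$-linear then it is $u$-linear or $E^u$ is of class $C^\infty$.
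\end{proposition}

We prove this in Sections~\ref{ss.full} and~\ref{ss.secondproof}. Theorem~\ref{t.rigid} is
deduced in Section~\ref{ss.limit}.

\subsection{The full holonomy}\label{ss.full}

Assume the flow is $s$-linear. The parametrization $(t,s)\mapsto\psi_t(\Phi^s_x(s))$ of
$\cW^{cs}(x)$ is then uniformly smooth in each variable, on bounded sets. By Journ\'e's lemma it
is uniformly smooth there, and its derivative is invertible. Denote its inverse by
$(T_x,\sigma_x)$. For $z=\Phi^u_x(u)$, $|u|\le r$, put
$$
F_0=(T_x,\sigma_x),\qquad F_1=\big(T_z,(H^u_{x,z})^{-1}\sigma_z\big),\qquad
G_{x,z}=F_1\circ h_z\mid\cW^s(x).
$$
These maps take values in $\RR\times E^s_x$.

Let $y=\Phi^s_x(s)$ and $s'=\sigma_z(h_z(y))$. By the dual of Lemma~\ref{l.quadrilateral},
$H^u_{x,z}$ is the derivative of $s\mapsto s'$ at the origin. So $H^u$ commutes with the linear
maps $\psi^s_t$, and
\begin{equation}\label{eq.Ginvariance}
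G_{\psi_t(x),\psi_t(z)}\circ\psi_t=(\id\times\psi^s_{t,x})\circ G_{x,z}.
\end{equation}
Let $\mathcal P$ be the space of polynomial maps of degree at most $8$ on a stable leaf.

\begin{lemma}\label{l.full}
There are linear maps $\Sigma_x:E^u_x\to C(\cW^s(x),\RR\times E^s_x)/\mathcal P$, depending
continuously on $x$, such that on every ball $\cW^s_R(x)$
$$
G_{x,z}=\Sigma_xu+O^*(r^{8/7})\quad\text{modulo }\mathcal P.
$$
Either all the $\Sigma_x$ vanish or all of them are injective.
\end{lemma}

\begin{proof}
First we check the hypothesis of Lemma~\ref{l.firstorder}. Let $|s|\le2$, and take $j$ with
$e^{bj}$ comparable to $1/r$. Then $Df^ju$ is bounded and $Df^js=O^*(r)$. The dual of
Lemma~\ref{l.quadrilateral} gives
$$
Df^js'=H^u_{f^j(x),f^j(z)}Df^js+O^*(r^{3/2}),
$$
and so $s'=H^u_{x,z}s+O^*(r^{1/2})$. The temporal distance is $O^*(r)$, and $h_z$ commutes with
the flow. Hence $F_1\circ h_z-F_0=O^*(r^{1/2})$ on $Q_x$. Therefore
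\begin{equation}\label{eq.G1}
G_{x,z}(y)=S(y)+DF_0\big(\pi_yH^s_{x,y}u\big)+O^*(r^{3/2})\quad\text{on }\cW^s_1(x),
\end{equation}
with $S$ uniformly smooth.

Next take $j$ with $e^{-aj}$ comparable to $r^{1/7}$, and apply \eqref{eq.G1} to $f^j(x)$ and
$f^j(z)$. There $r$ is replaced by $O^*(r^{6/7})$, so the error is $O^*(r^{9/7})$. On
$f^j(\cW^s_R(x))$, the function $S$ differs from its Taylor polynomial of degree $8$ by
$O(r^{9/7})$. Return to $x$ by means of \eqref{eq.Ginvariance} with $t=j$. This multiplies the
errors by $O^*(r^{-1/7})$. So we get the stated estimate, with a linear map that depends on $r$.
We pass to the limit as in Section~\ref{ss.rescaling}.

The dimension of $\ker\Sigma_x$ is upper semi-continuous and $f$-invariant. Let $y\in\cW^s(x)$
and $p=h_z(y)$. Since the flow is $s$-linear, the coordinates $(T_p,\sigma_p)$ and
$(T_z,\sigma_z)$ on $\cW^{cs}(z)$ differ by an affine map. So $G_{y,p}=A_z\circ G_{x,z}$, where
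$A_z$ is affine and converges to an invertible map when $z\to x$. Let $A$ be the linear part of
the limit. Using Lemma~\ref{l.quadrilateral}, we get $\Sigma_yH^s_{x,y}=A\Sigma_x$. So the
dimension of the kernel is constant on stable leaves. The last claim now follows from
Proposition~\ref{p.minimal} and Lemma~\ref{l.topology}(1).
\end{proof}

\subsection{Proof of Proposition~\ref{p.second}}\label{ss.secondproof}

Suppose the $\Sigma_x$ are injective. By compactness, there is $R$ such that their restrictions
to $\cW^s_R(x)$ have uniformly bounded linear left inverses. Let $u'=\psi^u_{t,x}(u)$. Since the
flow is $s$-linear, it preserves $\mathcal P$. So \eqref{eq.Ginvariance}, Lemma~\ref{l.full} and
Lemma~\ref{l.charts}(2) give
$$
\Sigma_{\psi_t(x)}u'=(\id\times\psi^s_{t,x})\circ(\Sigma_xu)\circ\psi_{-t}+O^*(r^{8/7})
$$
on $\cW^s_R(\psi_t(x))$. Apply a left inverse. By Lemma~\ref{l.charts}(3), the flow is
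$u$-linear.

Now suppose the $\Sigma_x$ vanish. Fix a unit vector $e\in E^u_x$. We claim that the vector field
$y\mapsto H^s_{x,y}e$ is uniformly smooth along $\cW^s_1(x)$.

Consider first $w(y)=DF_0(\pi_yH^s_{x,y}e)$. Take $u=re$. By Lemma~\ref{l.full}, the map
$G_{x,z}$ is $O^*(r^{8/7})$-close to some $P\in\mathcal P$, which is therefore bounded. By
\eqref{eq.G1}, the function $w_r=(P-S)/r$ satisfies
$$
\|w-w_r\|_{C^0}\le Kr^{1/8}\quad\text{and}\quad\|w_r\|_{C^k}\le K_k/r\quad\text{for every } k.
$$
By interpolation with $k$ large, the sum of the differences $w_{r/2}-w_r$ over dyadic values of
$r$ converges in every $C^j$ norm. So $w$ is uniformly smooth. Since $DF_0$ is invertible on
$E^{cs}$, the component $\pi_yH^s_{x,y}e$ is uniformly smooth as well.

The remaining component is the class of $H^s_{x,y}e$ in $TM/E^{cs}$. This bundle is uniformly
smooth along stable leaves. Trivialize it over a stable ball around each $f^j(x)$. Let $A_j(y)$
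be the matrix induced by $Df$ at $f^j(y)$, and let $C_j=A_{j-1}(x)\cdots A_0(x)$. By
\eqref{eq.H}, the map induced by $H^s_{x,y}$ on the quotient is the infinite product, from left to
right, of the matrices
$$
C_j^{-1}A_j(y)^{-1}A_j(x)\,C_j,\qquad j\ge0 .
$$
The $j$-th factor differs from the identity by $O(e^{(b-2a)j})$ in every $C^k$ norm. So the
product is uniformly smooth. This proves the claim.

Thus $E^u$ is uniformly smooth along $\cW^s$. It is also uniformly smooth along $\cW^{cu}$,
because unstable leaves are the level sets of the dual of the function $T_x$. By Journ\'e's lemma,
$E^u$ is of class $C^\infty$. This proves Proposition~\ref{p.second} and
Theorem~\ref{t.alternative}.

\subsection{Passing to the geodesic flow}\label{ss.limit}

\begin{lemma}\label{l.closed}
Let $f_i$ be as in Theorem~\ref{t.alternative}, with $f_i\to\varphi_1$ in the $C^\infty$ topology.
If the unstable bundles of the $f_i$ are of class $C^\infty$ then so is that of $\varphi_1$.
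\end{lemma}

\begin{proof}
For $f=f_i$, let $\Pi\in\End(TM)$ be the projection onto $E^{cs}$ along $E^u$. Let $M_k$ be the
supremum of its derivatives of order $k$ along stable leaves. These numbers are finite, and $M_0$
is bounded independently of $i$. Differentiate $k$ times, along stable leaves, the identity
$$
\Pi_y=(Df^N_y)^{-1}\,\Pi_{f^N(y)}\,Df^N_y .
$$
This gives
$$
M_k\le K^{k+2}e^{(2b-ka)N}M_k+K_{k,N}(M_0+\dots+M_{k-1}).
$$
The constants do not depend on $i$, since the $f_i$ and their local stable manifolds are bounded in
every $C^k$ norm. For $k\ge3$, choose $N$ so that the first coefficient is less than $1/2$. By
interpolation, $M_j\le\vep M_k+K_\vep M_0$ for $j<k$ and any $\vep>0$. So $M_k$ is bounded
independently of $i$.

The splittings and the local stable manifolds of the $f_i$ converge to those of $\varphi_1$. By
Arzel\`a--Ascoli, the unstable bundle of $\varphi_1$ is uniformly smooth along stable leaves. It is
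always uniformly smooth along weak unstable leaves. Journ\'e's lemma completes the proof.
\end{proof}

Now we prove Theorem~\ref{t.rigid}. If it fails, there are volume preserving diffeomorphisms
$f_i\to\varphi_1$, with absolutely continuous center foliations, that do not satisfy
alternative (1) of Theorem~\ref{t.alternative}. So they satisfy (2). Pass to a subsequence and apply
Lemma~\ref{l.closed} or its dual. We get that one of the strong bundles of the geodesic flow is of
class $C^\infty$. The flip $v\mapsto-v$ exchanges the two bundles, so both are.

By Benoist, Foulon, Labourie~\cite{BFL}, such a geodesic flow is smoothly conjugate to that of a
locally symmetric space. By Besson, Courtois, Gallot~\cite{BCG}, since $n\ge3$, it follows that $X$
itself is locally symmetric. In odd dimension this means that the curvature is constant, contrary to
the hypothesis. Theorem~\ref{t.rigid} is proved.

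\section{Constant curvature}\label{s.constant}

In this section we prove Theorem~\ref{t.flexible}. When the curvature is constant, the unstable
foliation $\cW^u$ of $\varphi_t$ is smooth. Its leaves are Euclidean spaces of dimension
$n-1\ge2$, and the flow acts between them by similarities.

\subsection{Perturbations along horospheres}

Let $Z$ be a smooth divergence free vector field tangent to $\cW^u$, with flow $\zeta_\tau$. Let
$f=f_\tau=\zeta_\tau\circ\varphi_1$, with $\tau$ small. Its unstable and center unstable foliations
are those of $\varphi_1$. We use repeatedly the following consequence of expansion: two maps that
conjugate $\varphi_1$ or $f$ to $\varphi_1$ or $f$ in the same way, and that are at bounded distance
from each other along unstable leaves, coincide.

\begin{lemma}\label{l.slide}
The limit $\Theta=\lim_{j\to\infty}f^{-j}\circ\varphi_j$ is a volume preserving homeomorphism, and
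$f\circ\Theta=\Theta\circ\varphi_1$. The center foliation of $f$ is absolutely continuous. If $f$ is
the time-one map of a $C^1$ flow then all the maps $\psi_t=\Theta\circ\varphi_t\circ\Theta^{-1}$ are
of class $C^1$.
\end{lemma}

\begin{proof}
The maps $f^{-j}\circ\varphi_j$ preserve volume and fix every unstable leaf. Consecutive ones are at
distance $O(|\tau|\lambda^j)$ along the leaves, for some $\lambda<1$. So they converge uniformly to a
volume preserving map $\Theta$, which moves points by $O(|\tau|)$ along the leaves. In the same way
$\varphi_{-j}\circ f^j$ converges, and its limit is the inverse of $\Theta$.

Let $c_t(x)$ be the point where the center leaf of $x$ crosses $\varphi_t(\cW^u(x))$. Both $c_t$ and
$\psi_t$ commute with $f$, and both stay at bounded distance from $\varphi_t$ along unstable leaves.
So $c_t=\psi_t$. Thus $\psi_t$ is a volume preserving flow along the center leaves, generated by a
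continuous non-vanishing vector field $Y$.

On a small smooth cross-section, the formula $\mu(A)=\vep^{-1}\vol(\psi_{[0,\vep]}(A))$ defines a
measure. It does not depend on the small number $\vep$, and it is preserved by center holonomies.
Take $A$ with smooth boundary and let $\vep\to0$. We see that $\mu(A)$ is the flux of $Y$ through $A$.
So $\mu$ has a continuous positive density, and $\cW^c$ is absolutely continuous.

Suppose $f$ is the time-one map of a $C^1$ flow $\xi_t$. Its generator is bounded and $Df$-invariant.
So it equals $cY$ for some continuous $f$-invariant function $c$. By accessibility $c$ is constant,
and it is not zero. Then $\xi_t(x)\in\varphi_{ct}(\cW^u(x))$ and, as before, $\xi_t=\psi_{ct}$.
\end{proof}

\subsection{Choice of the perturbation}

Take a point $p$ whose orbit is not closed and is asymptotic to closed orbits in both directions. Let
$x=\varphi_{-1}(p)$. Choose concentric disks $D\subset D'$ around $x$ in $\cW^u(x)$, of different
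radii, such that the closure of $\bigcup_{t\le1/2}\varphi_t(D')$ does not contain $p$. Choose affinely
independent points $x_1,\dots,x_n\in D$ that are forward asymptotic to a closed orbit other than the
$\omega$-limit set of $p$. This is possible because weak stable leaves are dense. Then there is a
neighborhood $B$ of $p$ disjoint from the three sets
$$
\bigcup_{t\le1/2}\varphi_t(D'),\qquad
\{\varphi_t(x_i):t\ge0,\ 1\le i\le n\},\qquad
\{\varphi_t(p):t\ge1/2\}.
$$
Take a foliated chart for $\cW^u$ inside $B$ in which the volume is standard. Let $u_1,u_2$ be two of
the coordinates along the leaves, and put
$$
Z=\frac{\partial\chi}{\partial u_2}\frac{\partial}{\partial u_1}
-\frac{\partial\chi}{\partial u_1}\frac{\partial}{\partial u_2},
$$
where $\chi$ has compact support in the chart and $Z(p)\neq0$. This is where $n\ge3$ is used.

Let $\tau\neq0$ be small, and suppose $f$ is the time-one map of a $C^1$ flow. By Lemma~\ref{l.slide},
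the map $g=\varphi_{-1/2}\circ\psi_{1/2}$ is of class $C^1$. It fixes every unstable leaf, and
$g(D)\subset D'$. For $j\ge0$ we have $f^{-j}=\varphi_{-j}$ on $D'$ and on $\varphi_{1/2}(D')$. Since
$\psi_{1/2}$ commutes with $f$, it follows that
$$
g=\varphi_j\circ g\circ\varphi_{-j}\quad\text{on } D,\text{ for every } j\ge0 .
$$
On an unstable disk of radius $\vep$, the map $g$ is within $o(\vep)$ of an affine map. The
$\varphi_j$ are similarities. Letting $j\to\infty$, we conclude that $g\mid D$ is affine.

The map $\Theta$ fixes every point whose forward $\varphi_1$-orbit avoids $B$. This applies to the
points $x_i$ and $\varphi_{1/2}(x_i)$, and to $\varphi_{1/2}(x)$. So $g(x_i)=x_i$ for every $i$, and
hence $g\mid D=\id$. On the other hand, the point
$$
x'=\Theta(x)=\varphi_{-1}(\zeta_{-\tau}(p))
$$
belongs to $D$ and differs from $x$, while
$g(x')=\varphi_{-1/2}(\Theta(\varphi_{1/2}(x)))=x$. This contradiction proves
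Theorem~\ref{t.flexible}.

\medskip

Pinching was used to obtain the linear charts and the expansions of Section~\ref{s.expansion}. The
restriction on the dimension was used to exclude invariant subbundles and pencils. We expect that
neither is essential.

\begin{conjecture}
The conclusion of Theorem~\ref{t.rigid} holds for every closed negatively curved manifold that is not
locally symmetric.
\end{conjecture}

\end{document}
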